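\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\allowdisplaybreaks

\begin{document}
\title[Periodic perturbations at resonance]{Periodic Perturbations of the Dirichlet Laplacian at Resonance in General Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J61, 35B34, 35J20, 42B20}
\keywords{resonance; the first eigenvalue; periodic nonlinearity; infinitely many solutions; oscillatory integral}

\begin{abstract}
We study the Dirichlet problem for $-\Delta u-\lambda_1u+g(u)=sh$, where $g\not\equiv0$ is smooth and periodic with mean zero and $h$ is smooth and orthogonal to the first eigenfunction. In every smooth bounded domain of dimension two or three we obtain infinitely many positive solutions, for $s=0$ and for all $s$ outside a discrete set. For odd $g$ the same holds in dimension four. We also show that exceptional values of $s$ do occur, so the theorem of Schaaf and Schmitt for convex planar domains does not extend to all planar domains.
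\end{abstract}
\maketitle

\section{Introduction}

Periodic perturbations of resonant linear problems have been studied on intervals, on convex domains and on balls. We consider the number of solutions of
\begin{equation}\label{P}
\begin{cases}
-\Delta u-\lambda_1u+g(u)=sh &\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
in an arbitrary bounded domain $\Omega\subset\R^N$, $N\ge2$, with $C^\infty$ boundary. Here $s\in\R$, and $(\lambda_1,\varphi)$ is the first Dirichlet eigenpair of $-\Delta$, with $\varphi>0$ and $\max\varphi=1$. We always assume:
\begin{itemize}
\item[(G)] $g\in C^\infty(\R)$ is $2\pi$-periodic, has mean zero, and $g\not\equiv0$;
\item[(H)] $h\in C^\infty(\overline\Omega)$ and $\int_\Omega h\varphi\diff x=0$.
\end{itemize}
Other periods reduce to $2\pi$ by rescaling $u$.

Solvability of such problems goes back to Dancer \cite{Dancer}, Ward \cite{Ward} and Solimini \cite{Solimini}. When $g\equiv0$ the solutions form a line, and one asks whether infinitely many of them survive the perturbation. On an interval they do \cite{Dancer,SS88}. Costa, Jeggle, Schaaf and Schmitt \cite{CJSS} obtained this conclusion in higher dimensions under geometric conditions on $\Omega$. Schaaf and Schmitt \cite{SS90} proved it for convex planar domains and arbitrary orthogonal sources. For related generic results, see Ca\~nada and Ruiz \cite{CR}.

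The answer depends on the dimension, as was found in \cite{SS92}. For radial problems in a ball there are infinitely many solutions when $N\le3$, while for $N\ge4$ further conditions on $g$ are needed; see also Korman \cite{Korman}. For the sine nonlinearity in a ball, Galstyan, Korman and Li \cite{GKL} showed that there are infinitely many positive solutions precisely when $N\le5$. Asymptotic formulas and computations for balls and rectangles are given in \cite{KS}.

These multiplicity results evaluate an oscillatory integral with phase $\varphi$, using the geometry of $\Omega$ to describe the critical points of $\varphi$. To our knowledge the question has remained open for general domains, even for $N=2$, $g(u)=\sin u$ and $h=0$. Our aim is to answer it for smooth data. We prove the following.
\begin{enumerate}
\item[(1)] If $N\le3$, then in \emph{every} $\Omega$ problem \eqref{P} has infinitely many positive and infinitely many negative solutions, for all $s$ outside a discrete set which does not contain $0$. For odd $g$ this also holds when $N=4$.
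\item[(2)] The exceptional set cannot be removed. For $N=2$ and $N=3$ there are $\Omega$, $g$ and $h$ for which \eqref{P} with $s=1$ has only finitely many solutions.
\end{enumerate}
We also treat odd $g$ for $N=5$ when $\varphi$ is a Morse function, which covers all smooth convex domains. Finally, we check that for general $g$ the bound $N\le3$ is sharp, whatever the source. The case of odd $g$, $N=5$ and degenerate critical points is not decided here.

The difficulty is that $\{\nabla\varphi=0\}$ may be singular and may contain hypersurfaces. Degenerate critical points enlarge the nonlinear remainder in the bifurcation equation, while their contributions to the oscillating main term might cancel each other. We overcome this by using $\Delta\varphi<0$. At every critical point $\varphi$ has a direction of strict concavity. Integrating in that direction produces the same factor $e^{-i\pi/4}t^{-1/2}$ at all critical points, times the Fourier transform of a \emph{positive} measure. Thus a small main term forces the critical set to be mild, and then the remainder is smaller still.

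Section~\ref{S2} reduces \eqref{P} to a scalar equation and defines the decay exponent $\alpha$ of its main term. Sections~\ref{S3} and~\ref{S4} estimate the remainder. The main results, Theorems~\ref{T1}--\ref{T3}, are stated and proved in Section~\ref{S5}. One estimate for the planar counterexample is deferred to Appendix~\ref{App}.

\section{Functional setting and preliminary results}\label{S2}

\subsection{The reduced problem}
Let $X:=H^1_0(\Omega)$ with norm $\|u\|:=\|\nabla u\|_2$, and put
\[
X^\perp:=\Big\{w\in X:\int w\varphi=0\Big\},\qquad L:=-\Delta-\lambda_1 .
\]
Integrals without a domain are taken over $\Omega$. On $X^\perp$ we have the improved Poincar\'e inequality
\begin{equation}\label{Poinc}
\langle Lw,w\rangle\ge(1-\lambda_1/\lambda_2)\|w\|^2,
\end{equation}
where $\lambda_2$ is the second eigenvalue. Let $K\psi$ be the solution $w$ of
\[
Lw=\psi-\|\varphi\|_2^{-2}\langle\psi,\varphi\rangle\varphi,\qquad w|_{\partial\Omega}=0,\qquad\int w\varphi=0 .
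\]
The operator $K$ is symmetric. For $1<q<\infty$ it is bounded from $L^q$ to $W^{2,q}$ and from $W^{-1,q}$ to $W_0^{1,q}$.

Write $g(u)=\sum_{l\ne0}g_le^{ilu}$, let $G$ be the primitive of $g$ with mean zero, and set
\[
\gamma_g:=-\sum_{l\ne0}\frac{g_l}{l^2},\qquad \Gamma:=\int_{\partial\Omega}\frac{\diff S}{|\nabla\varphi|}.
\]
Note that $\gamma_g=0$ if $g$ is odd, and $\gamma_g=-a$ if $g(u)=a\cos u$.

Put $U:=sKh$ and $z=z_t:=t\varphi+U$. Each $u\in X$ is uniquely of the form $z_t+w$ with $t\in\R$, $w\in X^\perp$. Up to an additive constant, the energy functional of \eqref{P} is
\[
J(z_t+w)=\tfrac12\langle Lw,w\rangle+\int G(z_t+w).
\]
Define
\[
\Sigma_t:=\{w\in X^\perp:w=-Kg(z_t+w)\},
\]
\[
b(t,w):=\int g(z_t+w)\varphi,\qquad B(t):=\int g(z_t)\varphi .
\]
Then $z_t+w$ solves \eqref{P} if and only if $w\in\Sigma_t$ and $b(t,w)=0$. For $w\in\Sigma_t$ we have
\begin{equation}\label{w}
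Lw=-g(z_t+w)+b(t,w)\|\varphi\|_2^{-2}\varphi,\qquad \|w\|_{W^{2,q}}+\|w\|_{C^1}\le C_q,
\end{equation}
because $g$ is bounded. All constants and all $O$ and $o$ terms below are uniform in $w\in\Sigma_t$, and constants do not depend on $t$.

The substitution $u\mapsto-u$ replaces $(g,h,\gamma_g)$ by $(-g(-\,\cdot),-h,-\gamma_g)$. It therefore suffices to study $t\to+\infty$.

The next lemma is a standard localization of minimizers along $\R\varphi$; see \cite{DHS} for its use with the $p$-Laplacian.

\begin{lemma}\label{Lslab}
Let $t_1<t_2$. If $b(t_1,\cdot)<0$ on $\Sigma_{t_1}$ and $b(t_2,\cdot)>0$ on $\Sigma_{t_2}$, then $J$ has a local minimizer $z_t+w$ with $t_1<t<t_2$ and $w\in\Sigma_t$.
\end{lemma}
\begin{proof}
By \eqref{Poinc}, $J$ is coercive and weakly lower semicontinuous on the closed convex set $\{z_t+w:t_1\le t\le t_2,\ w\in X^\perp\}$. So it attains its minimum there, and every minimizer has $w\in\Sigma_t$. Since $\partial_tJ(z_t+w)=b(t,w)$, the hypotheses exclude $t=t_1$ and $t=t_2$.
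\end{proof}

\subsection{The critical set of the first eigenfunction}
By Hopf's lemma, $\A:=\{x\in\overline\Omega:\nabla\varphi(x)=0\}$ is a compact subset of $\Omega$. Moreover $\varphi$ is real analytic in $\Omega$. We use two classical facts about a real analytic function $f$ near a critical point $x_0\in\R^n$.

\begin{itemize}
\item[(A1)] (\L ojasiewicz \cite{Loj}.) There is $\theta\in(0,1)$ such that $|f-f(x_0)|^\theta\le C|\nabla f|$ near $x_0$.
\item[(A2)] (\cite{Malgrange}, \cite[Theorem 6.3]{AGV}.) For smooth $\psi$ supported in a sufficiently small neighbourhood of $x_0$, the integral $\int_{\R^n}e^{it(f-f(x_0))}\psi\diff x$ has a full asymptotic expansion, as $t\to+\infty$, in the functions $t^{-\beta}\log^kt$. Here $0\le k\le n-1$, and $\beta$ runs through finitely many increasing arithmetic progressions of positive rationals which depend only on $f$. The coefficients are distributions in $\psi$.
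\end{itemize}

By (A1) and compactness, the set $\mathcal C:=\varphi(\A)\subset(0,1]$ is finite. For $c\in\mathcal C$ put $\A_c:=\A\cap\{\varphi=c\}$. Fix nonnegative $\chi_c\in C_c^\infty(\Omega)$ with disjoint supports and $\chi_c=1$ near $\A_c$, and set
\[
I_c(t;\psi):=\int e^{it(\varphi-c)}\varphi\chi_c\psi .
\]
By (A2) and a partition of unity, there are a finite set $\mathcal S\subset(0,3]$ and an integer $m\ge3$ such that
\begin{equation}\label{exp}
I_c(t;\psi)=\sum_{\beta\in\mathcal S}\sum_{k=0}^{N-1}D_{c,\beta,k}(\psi)\,t^{-\beta}\log^kt+O\big(t^{-3}\|\psi\|_{C^m}\big)
\end{equation}
for $t\ge1$ and $\psi\in C^\infty(\overline\Omega)$, where $D_{c,\beta,k}$ is linear and $|D_{c,\beta,k}(\psi)|\le C\|\psi\|_{C^m}$. The uniformity in $\psi$ follows from the Banach--Steinhaus theorem in $C^\infty(\overline\Omega)$, applied to the remainders multiplied by $t^3$.

If $\varphi$ is a Morse function, the stationary phase formula shows that only terms with $k=0$ and $\beta\ge N/2$ occur, and the coefficient of $t^{-N/2}$ is
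\begin{equation}\label{Morse}
D_{c,N/2,0}(\psi)=\sum_{x\in\A_c}d_x\psi(x),\qquad |d_x|=\frac{(2\pi)^{N/2}c}{|\det\nabla^2\varphi(x)|^{1/2}}.
\end{equation}

\begin{lemma}\label{Lalpha}
If $N\le5$, then $D_{1,\beta,k}(1)\ne0$ for some $k$ and some $\beta\le N/2$.
\end{lemma}
\begin{proof}
Otherwise there is $\beta\in(N/2,3)$ such that $|I_1(t;1)|\le C|t|^{-\beta}$ for all $t\ne0$; for $t<0$ take complex conjugates. Choose $\zeta\in C_c^\infty(\R)$ with $\zeta\ge0$ on $(-\infty,0]$, $\zeta=1$ on $[-1,0]$, and $\int_\R\zeta(r)\diff r=\int_\R r\zeta(r)\diff r=0$. Then $\widehat\zeta(\tau)=O(\tau^2)$ at $0$, so
\[
\int\zeta\big(T(\varphi-1)\big)\varphi\chi_1=\frac1{2\pi}\int_\R\widehat\zeta(\tau)I_1(T\tau;1)\diff\tau=O(T^{-\beta}).
\]
The integrand on the left is nonnegative, since $\varphi\le1$. For large $T$ it is at least $1/2$ on a ball of radius $T^{-1/2}/C$ around a maximum point. This contradicts $\beta>N/2$.
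\end{proof}

For $N\le5$, let $t^{-\alpha}\log^\kappa t$ be the largest, as $t\to\infty$, of the functions $t^{-\beta}\log^kt$ for which $D_{c,\beta,k}(1)\ne0$ for some $c$. Thus
\begin{equation}\label{alpha}
0<\alpha\le N/2,\qquad I_c(t;1)=O(t^{-\alpha}\log^\kappa t)\quad\text{for all }c\in\mathcal C .
\end{equation}
The pair $(\alpha,\kappa)$ depends only on $\Omega$. It equals $(N/2,0)$ if $\varphi$ is a Morse function.

\subsection{Oscillatory integrals with Sobolev amplitudes}
For $t\ge1$ define
\[
\delta=\delta_t:=(t^{-1}+|\nabla\varphi|^2)^{1/2},\qquad M\psi:=t^{-1}\big[\delta^{-2}\psi+i\operatorname{div}(\delta^{-2}\psi\nabla\varphi)\big].
\]
We have $\max\{t^{-1/2},|\nabla\varphi|\}\le\delta\le C$. Consequently $|\nabla^k\delta^{-2}|\le C\delta^{-2-k}$ and $|\nabla^k(\delta^{-2}\nabla\varphi)|\le C\delta^{-1-k}$ for $k\le2$. The identity
\[
e^{it\varphi}=t^{-1}\delta^{-2}\big(e^{it\varphi}-i\nabla\varphi\cdot\nabla e^{it\varphi}\big)
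\]
gives $\int e^{it\varphi}\psi=\int e^{it\varphi}M\psi+O(t^{-1}\|\psi\|_{L^1(\partial\Omega)})$. Applying this once and twice, we obtain for complex-valued $\psi\in H^1_0$ and $\psi\in H^2\cap H^1_0$, respectively,
\begin{align}
\Big|\int e^{it\varphi}\psi\Big|&\le\frac Ct\int\big(\delta^{-2}|\psi|+\delta^{-1}|\nabla\psi|\big),\label{ibp1}\\
\Big|\int e^{it\varphi}\psi\Big|&\le\frac C{t^2}\int\big(\delta^{-4}|\psi|+\delta^{-3}|\nabla\psi|+\delta^{-2}|\nabla^2\psi|\big).\label{ibp2}
\end{align}
In \eqref{ibp2} the boundary term has been absorbed by the trace inequality in $W^{1,1}$.

For $k\in\{1,2\}$ and $\sigma>0$ consider the condition
\[
(\mathrm O_{k,\sigma})\qquad \Big|\int e^{it\varphi}\psi\Big|\le Ct^{-\sigma}\|\psi\|_{H^k}\quad\text{for all }t\ge1,\ \psi\in H^k\cap H_0^1 .
\]

\begin{lemma}\label{Lrem}
Let $t\ge1$ and $w\in\Sigma_t$.
\begin{itemize}
\item[(i)] If $(\mathrm O_{1,\sigma})$ holds, then $\|w\|\le Ct^{-\sigma}$ and $|b(t,w)-B(t)|\le Ct^{-2\sigma}$. For $g(u)=a\cos u$ with $|a|\le1$, the last bound is $Ca^2t^{-2\sigma}$ with $C$ independent of $a$.
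\item[(ii)] If $(\mathrm O_{2,\sigma})$ holds, then $\|w\|_2+|b(t,w)|\le Ct^{-\sigma}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $0\le\tau\le1$ and $l\ne0$. By \eqref{w} with $q>N$, multiplication by $e^{il(U+\tau w)}$ has norm at most $C|l|^k$ on $H^k$. Let $p$ be smooth and $2\pi$-periodic with mean zero. Expanding $p$ in a Fourier series, we deduce from $(\mathrm O_{k,\sigma})$ that
\begin{equation}\label{osc}
\Big|\int p(z_t+\tau w)\psi\Big|\le Ct^{-\sigma}\|\psi\|_{H^k}\sum_{l\ne0}|l|^k|p_l|,\qquad\psi\in H^k\cap H^1_0 .
\end{equation}
Part (i) follows from \eqref{Poinc}, \eqref{osc} and the identities
\[
\langle Lw,w\rangle=-\int g(z+w)w,\qquad b-B=\int_0^1\Big(\int g'(z+\tau w)\varphi w\Big)\diff\tau .
\]
Each of the two uses of \eqref{osc} contributes a factor $|a|$ when $g=a\cos$. For (ii), note that $\|w\|_2^2=-\int g(z+w)Kw$, and apply \eqref{osc} with $\psi=Kw$ and with $\psi=\varphi$.
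\end{proof}

\section{The nonlinear remainder when $\alpha\le3/2$}\label{S3}

Throughout this section $N\le5$. By \eqref{alpha}, the condition $\alpha\le3/2$ is automatic if $N\le3$.

Let $x_0\in\A_c$. Since $\Delta\varphi(x_0)=-\lambda_1c<0$, we may assume $\partial_1^2\varphi(x_0)<0$. Solving $\partial_1\varphi=0$ for $x_1$ and completing the square, we find analytic coordinates $(\xi,y)\in(-r,r)\times B'$ centred at $x_0$ in which
\begin{equation}\label{chart}
\varphi=c-\xi^2+f(y),\qquad f(0)=0,\quad\nabla f(0)=0 .
\end{equation}
Here $B'\subset\R^{N-1}$ is a ball and $f$ is analytic, possibly identically zero. We call this a \emph{chart at $x_0$}. We always take it so small that the coordinates extend to a neighbourhood of its closure.

\begin{lemma}\label{Lsub}
Given a chart at $x_0\in\A$, we can shrink $B'$ so that the Lebesgue measure $v(\eps):=|\{y\in B':|f(y)|\le\eps\}|$ satisfies, as $\eps\to0$:
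\begin{itemize}
\item[(i)] $v(\eps)=O(\eps^\beta)$ whenever $0<\beta<\min\{1,\alpha-\frac12\}$;
\item[(ii)] $v(\eps)=o\big(\eps\log(1/\eps)\big)$ if $\alpha>3/2$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $c=\varphi(x_0)$. Cover $\A_c$ by finitely many charts at points of $\A_c$, with functions $f_j$, the first being the given chart. Choose nonnegative smooth $\eta_j$, compactly supported in these charts and in $\{\chi_c=1\}$, with $\eta_1(x_0)>0$ and $\sum_j\eta_j=1$ near $\A_c$. The function $\chi_c-\sum_j\eta_j$ has compact support in $\Omega\setminus\A$. Hence
\[
I_c(t;1)=\sum_j\iint e^{it(f_j(y)-\xi^2)}A_j(\xi,y)\diff\xi\diff y+O(t^{-3}),
\]
where $A_j\ge0$ is $\varphi\eta_j$ times the Jacobian. Let $\mu$ be the finite positive measure on $\R$ given by
\[
\widehat\mu(t):=\int_\R e^{itr}\diff\mu(r)=\sum_j\int_{\R^{N-1}} e^{itf_j(y)}A_j(0,y)\diff y .
\]
Stationary phase in the single variable $\xi$ yields
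\begin{equation}\label{half}
e^{i\pi/4}\sqrt{t/\pi}\;I_c(t;1)=\widehat\mu(t)+\frac1{4it}\sum_j\int_{\R^{N-1}} e^{itf_j(y)}\partial_\xi^2A_j(0,y)\diff y+O(t^{-2}).
\end{equation}
Shrink $B'$ so that $A_1(0,\cdot)$ is bounded below on $B'$ by a positive constant. Since $\mu$ and the Fej\'er kernel are nonnegative,
\begin{equation}\label{Fejer}
v(\eps)\le C\mu([-\eps,\eps])\le C\eps\int_{-1/\eps}^{1/\eps}(1-\eps|t|)\widehat\mu(t)\diff t\le C\eps\int_0^{1/\eps}|\widehat\mu(t)|\diff t .
\end{equation}
In case (i), \eqref{alpha} and \eqref{half} give $\widehat\mu(t)=O(t^{-\beta})$, and \eqref{Fejer} gives the claim.

In case (ii), part (i) applied to each chart shows that no $f_j$ vanishes identically. So $\nabla f_j\ne0$ almost everywhere, and the integrals in \eqref{half} tend to zero by the Riemann--Lebesgue lemma. Thus $\widehat\mu(t)=o(1/t)$, and we use \eqref{Fejer} again.
\end{proof}

\begin{proposition}\label{P3}
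If $\alpha\le3/2$, then $(\mathrm O_{1,\sigma})$ holds for some $\sigma>\alpha/2$. Consequently $b(t,w)=B(t)+o(t^{-\alpha})$ for $w\in\Sigma_t$.
\end{proposition}
\begin{proof}
We first claim that every $x_0\in\A$ has a chart such that
\begin{equation}\label{d}
|\nabla f|^{-d}\in L^1(B')\quad\text{for some }d\in[0,2]\text{ with }1+d/2>\alpha .
\end{equation}
If $\alpha<1$, take $d=0$, with the convention $|\nabla f|^0=1$. If $1\le\alpha\le3/2$, Lemma~\ref{Lsub}(i) shows that $|f|^{-\beta}\in L^1(B')$ for all $0<\beta<\alpha-\frac12$. Shrink $B'$ so that (A1) holds for $f$. Then $|\nabla f|^{-d}\in L^1(B')$ whenever $0<\theta d<\alpha-\frac12$. As $\theta<1$, we can take $d\in(\alpha-\frac12,2)$, and then $1+d/2>\frac34+\frac\alpha2\ge\alpha$.

Cover $\A$ by finitely many such charts and let $d$ be the least of their exponents. In one chart $Q$, put $\rho(y):=(t^{-1}+|\nabla f(y)|^2)^{1/2}$. By \eqref{chart} we have $\xi^2+\rho^2\le C\delta^2$. Together with \eqref{d}, this gives
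\[
\int_{-r}^r\delta^{-2}\diff\xi\le\frac C{\rho(y)},\qquad \|\rho^{-1}\|_{L^2(B')}^2\le t^{1-d/2}\int_{B'}|\nabla f|^{-d}\diff y\le Ct^{1-d/2}.
\]
The one-dimensional Sobolev inequality in $\xi$ now yields
\[
\int_Q\delta^{-2}|\psi|\le C\int_{B'}\rho^{-1}\sup_\xi|\psi|\diff y\le Ct^{\frac12-\frac d4}\|\psi\|_{H^1}.
\]
Taking $\psi=1$, we also get $\|\delta^{-1}\|_{L^2(Q)}\le Ct^{\frac14-\frac d8}\le Ct^{\frac12-\frac d4}$. Outside the charts $\delta^{-1}$ is bounded. Hence \eqref{ibp1} gives $(\mathrm O_{1,\sigma})$ with $2\sigma=1+d/2>\alpha$. The last assertion follows from Lemma~\ref{Lrem}(i).
\end{proof}

\section{The nonlinear remainder when $N\ge4$}\label{S4}

For $N\ge4$ the main term may be as small as $t^{-2}$ or smaller, and Lemma~\ref{Lrem}(i) is not enough. We exploit the fact that $Gg=(G^2/2)'$ has mean zero.

\begin{lemma}\label{Lsecond}
For $t\ge1$ and $w\in\Sigma_t$,
\[
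|b(t,w)-B(t)|\le C\Big(\|w\|_2^2+\frac1t\int\delta^{-2}|w|+\frac1{t^3}\int\delta^{-4}+\frac{|b(t,w)|}t\Big).
\]
\end{lemma}
\begin{proof}
Put $Z:=-t^{-2}\delta^{-2}\varphi\,G(z)$. This function vanishes on $\partial\Omega$, and $|Z|\le Ct^{-2}\delta^{-2}\le C/t$. We have
\[
|\nabla z|^2=t^2\delta^2+O(t),\qquad|\nabla z|\le Ct\delta,\qquad|\Delta z|\le Ct .
\]
With the bounds on $\nabla^k\delta^{-2}$, direct differentiation gives $LZ=\varphi g'(z)+O(t^{-1}\delta^{-2})$. By Taylor's formula and the symmetry of $L$,
\[
b-B=\int\varphi g'(z)w+O(\|w\|_2^2)=\int Z\,Lw+O\Big(\|w\|_2^2+\frac1t\int\delta^{-2}|w|\Big).
\]
By \eqref{w}, $Lw=-g(z)+O(|w|+|b|)$. It therefore remains to estimate
\[
-\int Zg(z)=t^{-2}\int\delta^{-2}\varphi\,(Gg)(z).
\]
For $l\ne0$ we have $\delta_{|l|t}\ge|l|^{-1/2}\delta_t$. So \eqref{ibp1} at frequency $|l|t$ gives
\[
\Big|\int e^{ilt\varphi}e^{ilU}\delta_t^{-2}\varphi\Big|\le\frac{C|l|}t\int\delta_t^{-4}.
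\]
Summing against the Fourier coefficients of $Gg$, whose constant term vanishes, completes the proof.
\end{proof}

\begin{lemma}\label{Lstar}
Let $N=4$ and $\alpha>3/2$. Then there is $\nu\in(0,1)$ such that
\begin{equation}\label{star}
\int|\nabla\varphi|^{-2-2\nu}|\psi|\le C\|\psi\|_{H^1}\quad\text{for all }\psi\in H^1(\Omega).
\end{equation}
\end{lemma}
\begin{proof}
By compactness it suffices to work near one point of $\A$. Take a chart there, so that $y\in\R^3$. We claim that $\nabla^2f(0)\ne0$.

If $f=O(|y|^4)$, then $v(\eps)\ge\eps^{3/4}/C$, contrary to Lemma~\ref{Lsub}(ii). Suppose that $f$ vanishes to order exactly three. Use spherical coordinates with radius $r$ and polar angle $\vartheta$, measured from a direction in which the cubic Taylor term is positive. That term is odd. Hence there are $r_0,\vartheta_0>0$ such that, for $0<r<r_0$, we have $f>0$ when $\vartheta\le\vartheta_0$ and $f<0$ when $\vartheta\ge\pi-\vartheta_0$. So $f$ has a zero on every meridian. Since $|\partial_\vartheta f|\le Cr^3$, for $r^3\ge\eps$ each meridian contains a subinterval of $[\vartheta_0,\pi-\vartheta_0]$ of length $\eps/(Cr^3)$ on which $|f|\le\eps$. Thus
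\[
v(\eps)\ge\frac\eps C\int_{\eps^{1/3}}^{r_0}\frac{\diff r}r,
\]
again contrary to Lemma~\ref{Lsub}(ii). This proves the claim.

Completing a second square, we get analytic coordinates $(\xi,y')\in\R^2\times\R^2$ with
\[
\varphi=c-\xi_1^2\pm\xi_2^2+\widetilde f(y'),\qquad\widetilde f(0)=0 .
\]
Here $\widetilde f\not\equiv0$, since otherwise $v(\eps)\ge\eps^{1/2}/C$. So $|\nabla\widetilde f|^2$ is a nonzero analytic function. By the Weierstrass preparation theorem, $|\nabla\widetilde f|^{-4\nu}$ is square integrable near $0$ for small $\nu>0$. Moreover
\[
|\nabla\varphi|^{-2-2\nu}\le C|\xi|^{-2+2\nu}|\nabla\widetilde f(y')|^{-4\nu},
\]
and $|\xi|^{-2+2\nu}\in L^q_{\rm loc}(\R^2)$ for some $q>1$. The two-dimensional Sobolev embedding in $\xi$, followed by the Cauchy--Schwarz inequality in $y'$, gives \eqref{star}.
\end{proof}

\begin{proposition}\label{P4}
Let $w\in\Sigma_t$.
\begin{itemize}
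\item[(i)] If $N=4$ and $\alpha>3/2$, then $b(t,w)=B(t)+o(t^{-2})$.
\item[(ii)] If $N\ge5$ and $\varphi$ is a Morse function, then $b(t,w)=B(t)+O(t^{-3})$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Taking $\psi=1$ in \eqref{star} gives $|\nabla\varphi|^{-1}\in L^2$. Then \eqref{ibp1} and \eqref{star} give $(\mathrm O_{1,1})$. Next,
\[
\delta^{-3}\le C\delta^{-4}\le Ct^{1-\nu}|\nabla\varphi|^{-2-2\nu},\qquad\int\delta^{-4}\le Ct^{1-\nu}.
\]
So \eqref{ibp2}, with \eqref{star} applied to $\psi$ and $\nabla\psi$, gives $(\mathrm O_{2,1+\nu})$. By Lemma~\ref{Lrem}, $\|w\|\le C/t$ and $\|w\|_2+|b|\le Ct^{-1-\nu}$. H\"older's inequality and \eqref{star} yield
\[
\int\delta^{-2}|w|\le\Big(\int|\nabla\varphi|^{-2-2\nu}|w|\Big)^{\frac1{1+\nu}}\|w\|_1^{\frac\nu{1+\nu}}=o(1/t).
\]
Thus all four terms in Lemma~\ref{Lsecond} are $o(t^{-2})$.

(ii) Now $\A$ is finite and $\operatorname{dist}(\cdot,\A)\le C|\nabla\varphi|$. As $N\ge5$, we have $|\nabla\varphi|^{-2}\in L^2$. The inequalities of Hardy and Rellich give
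\[
\big\||\nabla\varphi|^{-2}\psi\big\|_2+\big\||\nabla\varphi|^{-1}\nabla\psi\big\|_2\le C\|\psi\|_{H^2}.
\]
Hence \eqref{ibp2} and the Cauchy--Schwarz inequality give $(\mathrm O_{2,2})$, and $\|w\|_2+|b|\le Ct^{-2}$. All terms in Lemma~\ref{Lsecond} are then $O(t^{-3})$.
\end{proof}

\section{Multiplicity results and counterexamples}\label{S5}

\subsection{Statements of the results}
Recall that (G) and (H) are in force and that $\gamma_g=0$ for odd $g$.

\begin{theorem}\label{T1}
Assume one of the following:
\begin{itemize}
\item[(a)] $N=2$ or $N=3$;
\item[(b)] $N=4$ and $\gamma_g=0$;
\item[(c)] $N=5$, $\gamma_g=0$ and $\varphi$ is a Morse function.
\end{itemize}
Then there is a closed discrete set $E\subset\R$ with $0\notin E$ such that the following holds for each $s\notin E$. There are $T_0,\ell>0$ such that, for every $T\ge T_0$, problem \eqref{P} has a positive solution and a negative solution with $T<\|u\|_\infty<T+\ell$. These solutions are local minimizers of $J$.

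If in addition $\varphi$ is a Morse function with only one global maximum point, one can take $E=\emptyset$.
\end{theorem}

If $\Omega$ is convex, then $\nabla^2\log\varphi$ is negative definite \cite{BL,CF,KL}. In that case $\varphi$ has a single, nondegenerate critical point, and $E=\emptyset$. In general $E$ is needed.

\begin{theorem}\label{T2}
Let $N=2$ or $N=3$. There are a bounded domain $\Omega\subset\R^N$ with analytic boundary, a function $h\in C_c^\infty(\Omega)$ satisfying \textup{(H)}, and $a_0>0$ such that
\[
-\Delta u-\lambda_1u+a\cos u=h\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
has only finitely many solutions whenever $0<|a|<a_0$.
\end{theorem}

The last theorem shows that (a) fails in every higher dimension. For radial problems this phenomenon is known \cite{SS92,Korman}.

\begin{theorem}\label{T3}
In each of the following cases the set of solutions of \eqref{P} is bounded in $C^1(\overline\Omega)$, for every $s$ and $h$:
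\begin{itemize}
\item[(i)] $N=4$, $\Omega$ is the unit ball and $g(u)=a\cos u$ with $a\ne0$;
\item[(ii)] $N\ge5$, $\varphi$ is a Morse function and $\gamma_g\ne0$.
\end{itemize}
\end{theorem}

\subsection{Auxiliary lemmas}

\begin{lemma}\label{LB}
As $t\to+\infty$,
\[
B(t)=\sum_{\beta\in\mathcal S}\sum_{k=0}^{N-1}P_{\beta,k}(t)\,t^{-\beta}\log^kt+\gamma_g\Gamma t^{-2}+O(t^{-3}).
\]
Here $P_{\beta,k}(t)=2\operatorname{Re}\sum_{\omega>0}\widehat P_{\beta,k}(\omega)e^{i\omega t}$ is an absolutely convergent series with coefficients
\begin{equation}\label{coef}
\widehat P_{\beta,k}(\omega)=\sum_{\substack{c\in\mathcal C,\ l\ge1\\ cl=\omega}}\ \sum_{n=k}^{N-1}\binom nk g_l\,l^{-\beta}(\log l)^{n-k}D_{c,\beta,n}(e^{ilsKh}).
\end{equation}
Each coefficient is an entire function of $s$.
\end{lemma}
\begin{proof}
Let $\chi:=\sum_c\chi_c$ and $V:=\nabla\varphi/|\nabla\varphi|^2$. If $\eta\in C^\infty(\overline\Omega)$ vanishes near $\A$, then
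\[
\int e^{it\varphi}\eta=\frac it\Big(\int_{\partial\Omega}\frac{\eta}{|\nabla\varphi|}\diff S+\int e^{it\varphi}\operatorname{div}(\eta V)\Big).
\]
Apply this three times, starting from $\eta=\varphi(1-\chi)\psi$. On $\partial\Omega$ we have $\eta=0$ and $\operatorname{div}(\eta V)=\psi$. Therefore
\begin{equation}\label{bdry}
\int e^{it\varphi}\varphi(1-\chi)\psi=-\frac1{t^2}\int_{\partial\Omega}\frac{\psi}{|\nabla\varphi|}\diff S+O(t^{-3}\|\psi\|_{C^3}).
\end{equation}
Now $B(t)=2\operatorname{Re}\sum_{l\ge1}g_l\int e^{ilt\varphi}\varphi e^{ilU}$, and $U=0$ on $\partial\Omega$. Insert \eqref{exp} and \eqref{bdry} at frequency $lt$, and expand $\log^n(lt)$. All series converge absolutely, since $\|e^{ilU}\|_{C^m}\le Cl^m$ and $g_l$ decays faster than any power. Finally, \eqref{coef} is a finite sum, and $s\mapsto e^{ilsKh}$ is entire with values in $C^m(\overline\Omega)$.
\end{proof}

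Different critical values may contribute to the same frequency. The next lemma shows that they cannot cancel at every frequency.

\begin{lemma}\label{Lcancel}
Let $\alpha>0$ and $c_*\in\mathcal C$. Let $(d_{c,l})_{c\in\mathcal C,\,l\ge1}$ be a bounded family of complex numbers with $d_{c,l}=0$ for $c>c_*$ and $\inf_l|d_{c_*,l}|>0$. Then $\sum_{cl=\omega}g_l\,l^{-\alpha}d_{c,l}\ne0$ for some $\omega>0$.
\end{lemma}
\begin{proof}
Choose $q>1$ with $c_*\ge qc$ for all $c\in\mathcal C$ below $c_*$. Suppose that all the sums vanish, and consider $\omega=c_*l$. We find $C>1$ such that for each $l$ with $g_l\ne0$ there is $l'\ge ql$ with $|g_l|\le C|g_{l'}|$. Starting from some $g_{l_0}\ne0$, we obtain integers $l_n\ge q^n$ with
\[
|g_{l_n}|\ge C^{-n}|g_{l_0}|\ge l_n^{-\log C/\log q}|g_{l_0}| .
\]
This is impossible for a smooth function $g$.
\end{proof}

We next construct the data for Theorem~\ref{T2}. If $N=2$, let $R$ be the rotation by $2\pi/3$ and $n:=3$. If $N=3$, let $Rx:=-x$ and $n:=2$.

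\begin{lemma}\label{Ldomain}
There is an $R$-invariant bounded domain $\Omega$ with analytic boundary whose first eigenfunction is a Morse function, and there is $U\in C_c^\infty(\Omega)\cap X^\perp$ which is locally constant near $\A$ and satisfies
\begin{equation}\label{sym}
e^{iU(Rx)}=e^{2\pi i/n}e^{iU(x)}\quad\text{near }\A .
\end{equation}
\end{lemma}
\begin{proof}
Let $(\lambda,\varphi_0(r))$ be the first eigenpair of $\{1<|x|<2\}$, with $\varphi_0>0$. Since $r^{N-1}\varphi_0'$ is strictly decreasing, $\varphi_0'$ has a single zero $r_0$, and $\varphi_0''(r_0)<0$. Continue $\varphi_0$ as a radial solution to a slightly larger closed interval on which $\varphi_0'$ has no other zero.

For $\omega\in\mathbb S^{N-1}$ put $Y(\omega):=\operatorname{Re}(\omega_1+i\omega_2)^3$ if $N=2$, and $Y(\omega):=\omega_1^2-\omega_2^2$ if $N=3$. This is an $R$-invariant spherical harmonic and a Morse function on the sphere. Let $\rho(r)Y(\omega)$ be the separated solution of $\Delta+\lambda$ with $\rho(r_0)=1$ and $\rho'(r_0)=0$. In the larger shell set
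\[
\Phi:=\varphi_0(r)+\eps\rho(r)Y(\omega).
\]
As $|\rho'|\le C|\varphi_0'|$, the derivative $\partial_r\Phi$ has the sign of $\varphi_0'$ for small $\eps>0$. Hence $\Omega:=\{\Phi>0\}$ is the region between two analytic radial graphs. The function $\Phi$ is a positive Dirichlet eigenfunction of $\Omega$, so it is a multiple of $\varphi$. Its critical points are the points $r_0\omega$ with $\omega$ critical for $Y$. There the Hessian is block diagonal with nonsingular radial and angular blocks.

Each $R$-orbit in $\A$ has $n$ points $x,Rx,\dots,R^{n-1}x$. Take $U=2\pi j/n$ near $R^jx$, and adjust $U$ away from $\A$ so that $\int U\varphi=0$.
\end{proof}

\begin{lemma}\label{Lquad}
Let $\Omega$ and $U$ be as in Lemma~\ref{Ldomain}, and let $h=LU$, $s=1$ and $g(u)=a\cos u$ with $0<|a|\le1$. Then there is $C_0>0$, independent of $a$, such that
\[
|b(t,w)-B(t)|\le C_0a^2t^{-2}+o(t^{-2})\quad\text{for }w\in\Sigma_t .
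\]
\end{lemma}
\begin{proof}
Let $N=3$. Since $\varphi$ is a Morse function, $|\nabla\varphi|^{-1}\in L^2$. Hardy's inequality gives $\||\nabla\varphi|^{-1}\psi\|_2\le C\|\psi\|$. So \eqref{ibp1} yields $(\mathrm O_{1,1})$, and Lemma~\ref{Lrem}(i) applies. The case $N=2$ is treated in Appendix~\ref{App}.
\end{proof}

\subsection{Proofs of Theorems \ref{T1}--\ref{T3}}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $c_*$ be the largest $c$ with $D_{c,\alpha,\kappa}(1)\ne0$. For $s=0$, the definition of $(\alpha,\kappa)$ reduces \eqref{coef} to
\[
\widehat P_{\alpha,\kappa}(\omega)=\sum_{cl=\omega}g_l\,l^{-\alpha}D_{c,\alpha,\kappa}(1).
\]
By Lemma~\ref{Lcancel} this is nonzero for some $\omega_0$. Since $\widehat P_{\alpha,\kappa}(\omega_0)$ is entire in $s$, the set
\[
E_+:=\{s\in\R:P_{\alpha,\kappa}\equiv0\}
\]
is closed and discrete, and $0\notin E_+$.

Suppose that $\varphi$ is a Morse function with one global maximum point. By \eqref{Morse}, Lemma~\ref{Lcancel} then applies for every $s$, with $c_*=1$ and $d_{c,l}=D_{c,N/2,0}(e^{ilU})$. So $E_+=\emptyset$ in this case.

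Fix $s\notin E_+$. In each of the cases (a)--(c) we have
\[
b(t,w)-B(t)=o(t^{-\alpha}),\qquad\gamma_g\Gamma t^{-2}+O(t^{-3})=o(t^{-\alpha}).
\]
The first relation follows from \eqref{alpha} and Propositions~\ref{P3} and~\ref{P4}. The second holds because $\alpha\le3/2$ in case (a), while $\gamma_g=0$ and $\alpha\le5/2$ in the other cases. Let $t^{-\beta}\log^kt$ be the largest term in Lemma~\ref{LB} with $P:=P_{\beta,k}\not\equiv0$. Then $\beta\le\alpha$, and so
\begin{equation}\label{final}
b(t,w)=t^{-\beta}\log^kt\,\big(P(t)+o(1)\big)\quad\text{uniformly for }w\in\Sigma_t .
\end{equation}

The function $P$ is real, uniformly almost periodic and nonzero, and its mean is zero. Hence it takes both signs. By almost periodicity there are $\eta,\ell_0>0$ such that every interval of length $\ell_0$ meets both $\{P<-\eta\}$ and $\{P>\eta\}$. By \eqref{final} and Lemma~\ref{Lslab}, for each large $T$ there is a local minimizer $u=z_t+w$ of $J$ with $T<t<T+2\ell_0$.

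By \eqref{w} and Hopf's lemma, $|U+w|\le C\varphi$. Thus $u>0$ in $\Omega$ for large $T$, and $|\|u\|_\infty-t|\le C$. This gives the positive solutions, with $\ell=2\ell_0+2C$. The substitution $u\mapsto-u$ gives the negative ones for $s$ outside a set $E_-$ with the same properties. Take $E:=E_+\cup E_-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Take $\Omega$ and $U$ from Lemma~\ref{Ldomain}, and put $h:=LU$. Then (H) holds and $Kh=U$. Choose the cutoff $\chi=\sum_c\chi_c$ to be $R$-invariant and supported where \eqref{sym} holds. The substitution $x\mapsto Rx$ multiplies $\int e^{iz}\varphi\chi$ by $e^{2\pi i/n}\ne1$, so this integral is zero. By \eqref{bdry},
\[
B(t)=-a\Gamma t^{-2}+O(t^{-3}).
\]
If $0<|a|<\min\{1,\Gamma/C_0\}$, Lemma~\ref{Lquad} shows that $b(t,\cdot)$ has no zero on $\Sigma_t$ for large $t$. The substitution $u\mapsto-u$ replaces $(a,U)$ by $(-a,-U)$, and $-U$ satisfies \eqref{sym} with $R^{-1}$ in place of $R$. So the same conclusion holds as $t\to-\infty$, for small $|a|$.

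For small $|a|$ the map $w\mapsto-aK\cos(z_t+w)$ is a contraction of $C(\overline\Omega)$, and it is real analytic in $(t,w)$. Hence $\Sigma_t$ is a single point $w_t$, which depends analytically on $t$. The analytic function $t\mapsto b(t,w_t)$ does not vanish for large $|t|$, so it has finitely many zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By \eqref{w} and the substitution $u\mapsto-u$, it suffices to show that $b(t,\cdot)$ has no zero on $\Sigma_t$ for large $t$. In case (ii), Lemma~\ref{LB} and Proposition~\ref{P4}(ii) give $b(t,w)=\gamma_g\Gamma t^{-2}+O(t^{-5/2})$, which suffices.

In case (i) we have $\A=\{0\}$, $\nabla^2\varphi(0)=-\frac{\lambda_1}4I$ and $\alpha=2$. By \eqref{Morse}, Lemma~\ref{LB} and Proposition~\ref{P4}(i),
\[
\limsup_{t\to\infty}\big|a^{-1}t^2b(t,w)+\Gamma\big|\le64\pi^2\lambda_1^{-2}.
\]
The radial function $\varphi'^2+\lambda_1\varphi^2$ is nonincreasing, so $|\varphi'(1)|\le\lambda_1^{1/2}$ and $\Gamma\ge2\pi^2\lambda_1^{-1/2}$. Here $\lambda_1^{1/2}$ is the first positive zero of the Bessel function $J_1$, which exceeds $3.8$. Hence $\lambda_1^{3/2}>32$ and $\Gamma>64\pi^2\lambda_1^{-2}$.
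\end{proof}

\appendix
\section{Proof of Lemma~\ref{Lquad} for $N=2$}\label{App}

\emph{Step 1: reduction to a quadratic term.}
Fix $\sigma=9/10$. We have $\delta^{-2}\le t^{1-\sigma}|\nabla\varphi|^{-2\sigma}$, and $|\nabla\varphi|^{-2\sigma}\in L^q$ for some $q>1$. So \eqref{ibp1} and the Sobolev embedding give $(\mathrm O_{1,\sigma})$.

Put $W:=K(\varphi\sin z)$. Both $w$ and $W$ are bounded in $C^1$, and both are $O(t^{-\sigma})$ in $X$ by \eqref{osc}. The planar inequality $\|\psi\|_\infty^2\le C\|\psi\|_2\|\psi\|_{C^1}$ shows that they are $O(t^{-\sigma/2})$ in $L^\infty$. Hence $\|\varphi w^2\|+\|Ww\|\le Ct^{-3\sigma/2}$. By Taylor's formula and $w=-aK\cos(z+w)$,
\begin{align*}
b-B&=-a\int\varphi w\sin z-a\int_0^1(1-\tau)\Big(\int\varphi w^2\cos(z+\tau w)\Big)\diff\tau,\\
\int\varphi w\sin z&=-a\int W\cos z+a\int_0^1\Big(\int Ww\sin(z+\tau w)\Big)\diff\tau .
\end{align*}
By \eqref{osc}, both iterated integrals are $O(t^{-5\sigma/2})=O(t^{-9/4})$. Let $F:=e^{iz}$, and let $[\psi_1,\psi_2]:=\int\psi_1K\psi_2$, a symmetric complex bilinear form. We have shown that
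\[
b-B=\frac{a^2}2\operatorname{Im}\big([\varphi F,F]+[\varphi F,\overline F]\big)+O(t^{-9/4}).
\]
The imaginary part does not depend on $a$. It remains to prove that it is $O(t^{-2})$.

\emph{Step 2: localization at the critical points.}
For $x\in\A$ let $\zeta_x$ be the translate to $x$ of a fixed radial cutoff equal to $1$ near the origin. We take their supports to be disjoint closed discs $Q_x\subset\Omega$ on which $U$ is constant and \eqref{sym} holds. Put
\[
F_x:=\zeta_xF,\qquad F^0:=\sum_{x\in\A}F_x,\qquad F^1:=\sum_{x\in\A}\varphi(x)F_x .
\]
Each of $F-F^0$ and $\varphi F-F^1$ has the form $\eta e^{it\varphi}$, where $\eta$ is smooth and independent of $t$, and $\eta=|\nabla\eta|=0$ on $\A$. Thus $|\eta|\le C\delta^2$ and $|\nabla\eta|\le C\delta$. By \eqref{ibp1}, both differences are $O(1/t)$ in $W^{-1,3}$.

We also have
\begin{equation}\label{loc}
\Big|\int F_x\psi\Big|\le\frac Ct\|\psi\|_{W^{1,3}(Q_x)} .
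\end{equation}
For constant $\psi$ this is the stationary phase estimate. If $\psi(x)=0$, Morrey's inequality gives $|\psi|\le Cr^{1/3}\|\psi\|_{W^{1,3}(Q_x)}$, where $r=|\cdot-x|$. Then \eqref{loc} follows from \eqref{ibp1}, because $r^{-5/3}\in L^1(Q_x)$ and $r^{-1}\in L^{3/2}(Q_x)$.

It follows that $F_x$, $F$ and $\varphi F$ are $O(1/t)$ in $W^{-1,3/2}$. Since $K$ maps $W^{-1,3}$ boundedly to $W^{1,3}_0$,
\[
[\varphi F,F]+[\varphi F,\overline F]=[F^1,F^0]+[F^1,\overline{F^0}]+O(t^{-2}).
\]

\emph{Step 3: cancellation.}
By \eqref{sym}, $F^j\circ R=e^{2\pi i/3}F^j$ for $j=0,1$. The operator $K$ commutes with composition with $R$. Hence $[F^1,F^0]=e^{4\pi i/3}[F^1,F^0]$, and this term vanishes.

The numbers $[F_x,\overline{F_x}]$ are real, so
\[
\operatorname{Im}[F^1,\overline{F^0}]=\sum_{x\ne y}\varphi(x)\operatorname{Im}[F_x,\overline{F_y}].
\]
Let $x\ne y$ and $\psi:=K\overline{F_y}$. By \eqref{loc}, $\|\psi\|_{W^{1,3/2}}\le C/t$. In a fixed neighbourhood of $Q_x$ we have
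\[
L\psi=-\|\varphi\|_2^{-2}\Big(\int\overline{F_y}\varphi\Big)\varphi=O(1/t)
\]
uniformly. Interior elliptic estimates give $\|\psi\|_{W^{1,3}(Q_x)}\le C/t$. A final use of \eqref{loc} yields $[F_x,\overline{F_y}]=O(t^{-2})$, which completes the proof. \qed

\end{document}
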